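\documentclass[preprint]{elsarticle}

\usepackage{amsmath,amssymb}

\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\newproof{proof}{Proof}

\begin{document}

\title{Remoteness of permutation groups via reflections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper, we give a short proof of the theorem of Cameron and Gadouleau
that every transitive group of degree $n$ and odd order has remoteness $n-1$.
The centre of an optimal ball is defined by a single recursive formula, which
reflects each orbit of an abelian normal subgroup. Like the original proof,
ours uses the solubility of groups of odd order; everything else is proved
directly from the definitions. We then use reflections to shorten the proof of
the other theorem of Cameron and Gadouleau, on groups generated by one element.
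\end{abstract}
\maketitle

\section{Introduction} \label{sec:intro}

Let $S_n$ act on the right on a set $\Omega$ of $n \ge 1$ points. Two
permutations $\pi$ and $g$ {\em agree} at $x \in \Omega$ if $x\pi = xg$. We
write $f(\pi,g)$ for the number of points at which they agree, so that their
Hamming distance is $d(\pi,g) = n - f(\pi,g)$. The {\em remoteness} of a
nonempty set $C \subseteq S_n$ is the least radius of a ball containing $C$:
$$
    r(C) = \min_{\pi \in S_n} \max_{g \in C} d(\pi,g).
$$
This parameter was introduced by Cameron and Gadouleau \cite{CG12} as a
counterpart to the covering radius; for the covering radius of sets of
permutations, see \cite{CW05}.

It is proved in \cite[Theorem 2]{CG12} that $r(G) = n-1$ whenever $G \le S_n$
is transitive and has odd order. That proof, the only earlier one we know,
first translates the problem into a condition on orbitals, and then into the
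existence of an invariant self-converse tournament. The group is next enlarged
to a maximal subgroup of odd order in $S_n$, and two cases arise. An imprimitive
group is then a wreath product, and is handled by a lexicographic product of
tournaments. A primitive group is affine, by the Feit--Thompson theorem and the
structure of soluble primitive groups, and the map $v \mapsto -v$ reverses a
Cayley tournament.

We keep the idea of using $v \mapsto -v$, which we call a {\em reflection}, but
we apply it on all the orbits of an arbitrary nontrivial abelian normal
subgroup at once. There is then only one case, and we need no tournaments,
maximal subgroups, wreath products or primitive groups. The only result we
quote is the following, which is also used in \cite{CG12}.

\begin{theorem}[Feit and Thompson \cite{FT63}] \label{th:FT}
Every finite group of odd order is soluble.
\end{theorem}

\section{Preliminary results} \label{sec:prelim}

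We begin with a standard variant of the orbit-counting lemma, which also
supplies the lower bound in \cite{CG12}.

\begin{lemma} \label{lemma:average}
Let $G \le S_n$ have $k$ orbits, and let $\pi \in S_n$. The average of
$f(\pi,g)$ over $g \in G$ is at most $k$, with equality if and only if $\pi$
maps each orbit to itself. In particular, $r(G) \ge n-k$.
\end{lemma}

\begin{proof}
Let $x$ lie in the orbit $T$. The proportion of elements $g \in G$ with
$xg = x\pi$ is $1/|T|$ if $x\pi \in T$, and $0$ otherwise. Summing over $x$
gives the first assertion. Hence for every $\pi$ there is some $g \in G$ with
$d(\pi,g) \ge n-k$.
\end{proof}

\section{Transitive groups of odd order} \label{sec:odd}

Let us now construct the centre of the ball. Lifting a solution from a quotient
is a familiar method for complete mappings of groups \cite{HP55}, and our
induction follows that pattern.

\begin{proposition} \label{prop:construction}
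If $G \le S_n$ is transitive and $|G|$ is odd, then some $\pi \in S_n$ agrees
with each element of $G$ in at most one point.
\end{proposition}

\begin{proof}
We use induction on $n$, the case $n=1$ being trivial. Let $n>1$. By
Theorem~\ref{th:FT}, $G$ has an abelian normal subgroup $A \ne 1$, namely the
last nontrivial term of its derived series. There are fewer than $n$ orbits of
$A$, and since $A$ is normal, $G$ induces on them a transitive group of odd
order. By induction, there is a permutation $\sigma$ of the $A$-orbits such
that, for each $g \in G$, at most one $A$-orbit $B$ satisfies $Bg = B\sigma$.

For each $A$-orbit $B$, choose a point $x_B \in B$ and an element $t_B \in G$
with $Bt_B = B\sigma$, and define
\begin{equation} \label{eq:pi}
    (x_B a)\pi = x_B a^{-1} t_B \qquad (a \in A).
\end{equation}
As $A$ is abelian, applying $a^{-1}b^{-1}$ shows that $x_B a = x_B b$ if and
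only if $x_B b^{-1} = x_B a^{-1}$, for all $a,b \in A$. Thus $\pi$ is well
defined and maps $B$ bijectively onto $B\sigma$, so $\pi \in S_n$.

Suppose that $g \in G$ agrees with $\pi$ at $y$ and at $z$. An $A$-orbit $B$
containing either point satisfies $Bg = B\sigma$, so both points lie in the
same $B$, say $y = x_B a$ and $z = x_B b$ with $a,b \in A$. By (\ref{eq:pi}),
the element $h = g t_B^{-1} ab$ of $G$ satisfies
$$
    yh = x_B a^{-1} ab = z, \qquad zh = x_B b^{-1} ab = y.
$$
Since $|G|$ is odd, $y = yh^{|G|} = z$.
\end{proof}

The main theorem follows at once.

\begin{theorem}[{\cite[Theorem 2]{CG12}}] \label{th:odd}
If $G \le S_n$ is transitive and $|G|$ is odd, then $r(G) = n-1$.
\end{theorem}

\begin{proof}
Lemma~\ref{lemma:average} gives $r(G) \ge n-1$. It also shows that, for the
permutation $\pi$ of Proposition~\ref{prop:construction}, the numbers
$f(\pi,g)$ have average $1$. None of them exceeds $1$, so they all equal $1$,
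and $d(\pi,g) = n-1$ for every $g \in G$.
\end{proof}

Intransitive groups require no further work.

\begin{corollary}
If $G \le S_n$ has $k$ orbits and $|G|$ is odd, then $r(G) = n-k$.
\end{corollary}

\begin{proof}
Apply Theorem~\ref{th:odd} to the group induced on each orbit. The resulting
centres together form a permutation which agrees with every element of $G$ in
at least $k$ points. Hence $r(G) \le n-k$, and Lemma~\ref{lemma:average} gives
equality.
\end{proof}

\paragraph{Remark} Theorem~\ref{th:FT} serves only to produce $A$, so it is not
needed when $G$ is already known to be soluble. We do not know how to avoid it
in general.

\paragraph{Remark} The self-converse tournament of \cite{CG12} can be recovered
from the same induction. Suppose that $\sigma$ reverses a $G$-invariant
tournament on the set of $A$-orbits, and use this tournament to orient the pairs
of points lying in different $A$-orbits. Orient the remaining pairs in any
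$G$-invariant way, which is possible because no element of $G$ interchanges two
points. For $y = x_B a$ and $z = x_B b$, the pair $(y\pi,z\pi)$ is the image of
$(z,y)$ under $a^{-1}b^{-1}t_B \in G$. Hence $\pi$ reverses every arc.

\section{Groups generated by one element} \label{sec:cyclic}

We finally apply reflections to cyclic groups of arbitrary order. This section
is independent of Section~\ref{sec:odd} and of Theorem~\ref{th:FT}. Fixed points
are allowed, and count as cycles of length $1$.

\begin{theorem}[{\cite[Theorem 1]{CG12}}] \label{th:cyclic}
Let $g \in S_n$ have $k$ cycles. Then
$$
    r(\langle g \rangle) = \begin{cases}
        n-k & \mbox{if $g$ is an even permutation,}\\
        n-k+1 & \mbox{if $g$ is an odd permutation.}
    \end{cases}
$$
\end{theorem}

\begin{proof}
Identify each cycle of length $l$ with $\mathbb{Z}_l$ in such a way that
$xg = x+1$. Let $\phi$ act on each cycle as the reflection
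$x \mapsto \epsilon - x$, where $\epsilon = 0$ on the cycles of odd length, and
$\epsilon$ takes the values $0,1,0,1,\ldots$ in turn on the cycles of even
length. On a given cycle, $\phi$ agrees with $g^i$ at the solutions of
$2x = \epsilon - i$. There is one solution if $l$ is odd, and there are
$1 + (-1)^{i+\epsilon}$ if $l$ is even. Since $g$ has the same parity as its
number of cycles of even length, we obtain
\begin{equation} \label{eq:phi}
    f(\phi,g^i) = \begin{cases}
        k & \mbox{if $g$ is even,}\\
        k + (-1)^i & \mbox{if $g$ is odd.}
    \end{cases}
\end{equation}
Together with Lemma~\ref{lemma:average}, this settles the even case, and shows
that $r(\langle g \rangle)$ is $n-k$ or $n-k+1$ in the odd case.

Suppose that $g$ is odd, so that its order $N$ is even, and that
$r(\langle g \rangle) = n-k$. Then some $\pi$ satisfies $f(\pi,g^i) \ge k$ for
all $i$. By Lemma~\ref{lemma:average}, $f(\pi,g^i) = k$ for all $i$, and $\pi$
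maps each cycle of $g$ to itself. For any permutation $\tau$ which maps each
cycle of $g$ to itself, let
$$
    s(\tau) = \sum_{i=0}^{N-1} i \, f(\tau,g^i) \in \mathbb{Z}_N.
$$
We claim that $s(\tau)$ does not depend on $\tau$. A point $x$ in a cycle of
length $l$ contributes the sum of those $i \in \mathbb{Z}_N$ with
$xg^i = x\tau$. These are the $N/l$ elements of the coset
$(x\tau - x) + l\mathbb{Z}_N$. Replacing the identity by $\tau$ therefore
changes the contribution of $x$ by $(N/l)(x\tau - x)$. Because $\tau$ permutes
the cycle, the differences $x\tau - x$ sum to $0$ modulo $l$ over that cycle,
so the changes sum to $0$ modulo $N$. This proves the claim. However,
(\ref{eq:phi}) yields
$$
    s(\phi) - s(\pi) = \sum_{i=0}^{N-1} (-1)^i i = -\frac{N}{2},
$$
which is nonzero in $\mathbb{Z}_N$, a contradiction.
\end{proof}

\paragraph{Remark} The sum $s$ is taken from \cite{CG12}, and extends the
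classical argument that a cyclic Latin square of even order has no transversal
(see \cite{Wan09}). Comparing it with $s(\phi)$ saves us from evaluating it.
The reflection also replaces three separate constructions in \cite{CG12}, for
cycle lengths which are odd, twice an odd number, or divisible by $4$. In the
arXiv version, the last of these is the map $x \mapsto 3x$, which is not a
permutation when the length is divisible by $12$; the proof above covers those
lengths too.

\end{document}
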